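\documentclass[12pt,letterpaper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}
\setlist{noitemsep}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{cons}[defn]{Construction}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\renewcommand{\tilde}{\widetilde}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\trunc}{trunc}

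\title[Resolutions of truncations in all degrees at once]{Short virtual resolutions of truncations\\ in all degrees at once}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Cranton Heller's theorem on cellular resolutions of nef truncations for smooth projective toric varieties. Translation of polytopes makes the direct sum of the cellular resolutions, over all degrees, into a free complex in a second set of variables. This complex is the resolution of the diagonal of Hanlon, Hicks, and Lazarev, whose exactness becomes a consequence of the argument instead of an input.
\end{abstract}

\maketitle

On $\PP^n$, multiplication by a variable carries each power of the maximal homogeneous ideal into the next, so the truncations of the coordinate ring fit together into a Rees algebra. Now let $X$ be any smooth projective toric variety, with total coordinate ring $S$. We observe that the cellular resolutions of the truncations of $S$ fit together in the same way. This gives a short proof of the following theorem of Cranton Heller \cite[Theorems~2.5 and~5.1, Corollary~5.3]{CH25}.

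\begin{thm*}[\ref{thm:res} and \ref{thm:FM}]
For $d\in\Nef X$ the complex $F^d_\bullet$ of Construction~\ref{cons:F} has these properties:
\begin{itemize}
\item it is cellular, on a subdivision of the polytope of monomials of degree $d$;
\item it is a free resolution of the ideal $\trunc_d(S)$, whose sheaf is $\oh_X$;
\item its length is at most $\dim X$;
\item its twist $F^d_\bullet(d)$ is isomorphic, as a complex, to the Fourier--Mukai transform of $S(d)$ whose kernel is the Hanlon--Hicks--Lazarev resolution of the diagonal;
\item every twist occurring in $F^d_\bullet(d)$ belongs to the Bondal--Thomsen collection.
\end{itemize}
\end{thm*}

Most of the work lies in the fourth statement. The proof in \cite{CH25} fixes a monomial of degree $d$, constructs maps in both directions between cells of the polytope and basis elements of the transform, verifies that they are well defined and inverse, and then compares differentials. It also quotes a vanishing theorem for $\QQ$-divisors, and it identifies the sheaf of $\trunc_d(S)$ using the main theorem of \cite{HHL24}. Favero, Sapronov, and Stevanovich reprove the comparison for toric stacks, again for one nef degree at a time \cite[Proposition~4.18]{FSS26}.

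We instead let $d$ range over all of $\Pic X$. The polytopes are then parallel slices of one orthant, and we can let new variables $y_i$ act on their cells by unit translations.

\begin{thm*}[\ref{thm:sum}]
Under translation the direct sum $\bigoplus_{d\in\Pic X}F^d_\bullet(d)$
\begin{itemize}
\item is a complex of free $S\otimes S$-modules, with basis the cells in the half-open unit cube,
\item is the Hanlon--Hicks--Lazarev complex when written in this basis.
\end{itemize}
\end{thm*}

The reason is that a nonnegative vector is the sum of its integer and fractional parts. So there is only one complex to study, and the comparison in degree $d$ consists of taking a graded piece. The degrees which are not nef are needed for this, because some of the free generators can lie in them (see Section~\ref{sec:example}). Beyond the standard facts about sheaves recalled in Section~\ref{sec:notation}, the proof uses only the acyclicity of convex polytopes and Serre vanishing. It assumes no toric vanishing theorem, and from \cite{HHL24} it takes only the definition of the complex. That this complex resolves the diagonal follows in a few lines (Corollary~\ref{cor:diagonal}).

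Several ingredients are borrowed. The complexes $F^d_\bullet$ and the convexity argument for their exactness are those of \cite{CH25}, which follows Bayer and Sturmfels \cite{BS98}; we have no improvement to that step. In a single degree our isomorphism induces the bijection of \cite[Lemma~5.2]{CH25}. Splitting exponents into integer and fractional parts is familiar from the decomposition of Frobenius pushforwards \cite{Tho00}. Lemma~\ref{lem:vanishing} is known, and we prove it by the sign pattern method of Eisenbud, Musta\c{t}\u{a}, and Stillman \cite{EMS00,Mus02}.

Corollary~\ref{cor:diagonal} is also known. Berkesch, Cranton Heller, Smith, and Yang \cite[Theorem~1.1]{BCSY25} and Borisov and Han \cite{BH25} prove the exactness of Hanlon--Hicks--Lazarev complexes by cellular methods, for more general toric embeddings, and the module resolved is the normalization studied by Brown and Erman \cite{BE24}. In particular \cite[Proposition~2.6]{BH25} identifies each finely graded strand with the chain complex of a convex region. What we add is the construction in the opposite direction, which produces the whole complex and its module structure from the truncations.

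\section{Notation}\label{sec:notation}

Throughout, $X$ is a smooth projective toric variety over an algebraically closed field $k$. Its total coordinate ring $S=k[x_1,\ldots,x_r]$ has one variable for each ray of the fan and is graded by the exact sequence of free abelian groups
\[0\longrightarrow M\longrightarrow\ZZ^r\xrightarrow{\ \deg\ }\Pic X\longrightarrow 0.\]
Extend $\deg$ linearly to $\RR^r$, where its kernel is $M_\RR=M\otimes\RR$. Inequalities, floors, and ceilings of vectors are taken componentwise. The total coordinate ring of $X\times X$ is $R=k[x_1,\ldots,x_r,y_1,\ldots,y_r]$, graded by $\Pic X\times\Pic X$. For a graded $R$-module $P$ we write $P_{(*,d)}$ for the graded $S$-module $\bigoplus_e P_{(e,d)}$.

We use the following textbook facts.
\begin{enumerate}[label=(\alph*)]
\item\label{it:sections} We have $H^0(X,\oh(e))=S_e$. On the affine chart of a cone, the sections of $\oh(e)$ have as a basis the Laurent monomials $x^a$ of degree $e$ with $a_i\geq0$ for each ray $i$ of the cone. Sheafification of graded modules is exact and recovers a coherent sheaf $\mathcal F$ from $\Gamma_*\mathcal F=\bigoplus_e H^0(X,\mathcal F(e))$. See \cite[\S\S1--3]{Cox95}. The same holds for $X\times X$.
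\item\label{it:nef} The set $\{\gamma\in\RR^r_{\geq0}:\deg\gamma=d\}$ is bounded. If $d$ is nef then $\oh(d)$ is globally generated and this set is the convex hull of its lattice points \cite[\S4.3, \S6.1, Theorem~6.3.12]{CLS11}.
\item\label{it:serre} The tensor product of an ample and a globally generated line bundle is ample, and all sufficiently high powers of an ample line bundle have no higher cohomology \cite[Exercise~II.7.5, Proposition~III.5.3]{Har77}.
\item\label{it:push} If $p,q\colon X\times X\to X$ are the projections and $\mathcal F$ is coherent, then the projection formula and flat base change give $R^jp_*\big(p^*\oh(e)\otimes q^*\mathcal F\big)=\oh(e)\otimes_k H^j(X,\mathcal F)$.
\end{enumerate}

\section{Construction of cellular resolutions in all degrees}\label{sec:cellular}

Consider the real exponent vectors of integral degree,
\[W=\{\gamma\in\RR^r:\deg\gamma\in\Pic X\}=M_\RR+\ZZ^r.\]
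This is a disjoint union of affine spaces of dimension $\dim X$, one for each degree. The hyperplanes $\gamma_i=j$ for $j\in\ZZ$ cut each of these spaces into relatively open rational polytopes, which we call \emph{cells}. Floor and ceiling are constant on a cell $\sigma$, so we may write $\floor\sigma$ and $\ceil\sigma$. Translation by $\ZZ^r$ permutes the cells, and the quotient is the torus
\[E=W/\ZZ^r=M_\RR/M.\]
Fix an $M$-invariant incidence function $\varepsilon$ on the cells of $M_\RR$, for instance by orienting the cells of $E$. It has a unique $\ZZ^r$-invariant extension to $W$.

Label $\sigma$ by $x^{\ceil\sigma}$. For $b\in\ZZ^r$ we have
\begin{equation}\label{eq:ceil}
\ceil\gamma\leq b\iff\gamma\leq b,
\end{equation}
and the condition on the right holds on a cell exactly when it holds at the vertices of that cell. So each label is the least common multiple of the labels of the vertices, as in \cite[\S1]{BS98}.

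\begin{cons}\label{cons:F}
For $d\in\Pic X$ the polytope $D_d=\{\gamma\geq0:\deg\gamma=d\}$ is a finite, possibly empty, subcomplex of $W$. Let $F^d_\bullet$ be the complex of free $S$-modules with a generator $f_\sigma$ for each cell $\sigma\subseteq D_d$, in homological index $\dim\sigma$ and $\ZZ^r$-degree $\ceil\sigma$, and with
\begin{equation}\label{eq:F}
\partial f_\sigma=\sum_\tau\varepsilon(\sigma,\tau)\,x^{\ceil\sigma-\ceil\tau}f_\tau.
\end{equation}
Here and below $\tau$ runs over the facets of $\sigma$. Applying $\deg$ gives a grading by $\Pic X$.
\end{cons}

\begin{defn}\label{def:trunc}
The \emph{ceiling truncation} $\trunc_d(S)$ is the ideal generated by the monomials $x^{\ceil\gamma}$ with $\gamma\in D_d$, or equivalently by the labels of the vertices of the cell complex $D_d$.
\end{defn}

When $d$ is nef, $D_d$ is the polytope of monomials in $S_d$ by \ref{it:nef}, and these are the complex and the ideal defined in \cite[\S2]{CH25}.

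\begin{thm}\label{thm:res}
For every $d\in\Pic X$ the map $f_v\mapsto x^{\ceil v}$ on vertices makes $F^d_\bullet$ a free resolution of $\trunc_d(S)$ of length at most $\dim X$. If $d$ is nef then the sheaf of $\trunc_d(S)$ is $\oh_X$.
\end{thm}

\begin{proof}
Fix $b\in\ZZ^r$. By \eqref{eq:ceil} the degree $b$ part of $F^d_\bullet$, in the basis $x^{b-\ceil\sigma}f_\sigma$, is the cellular chain complex of the convex polytope $\{\gamma\in D_d:\gamma\leq b\}$. If $x^b\notin\trunc_d(S)$ then this polytope is empty. Otherwise it is contractible, so its chain complex resolves $k\cdot x^b$. No cell has dimension greater than $\dim X$. Finally $\trunc_d(S)$ contains $S_d$, whose elements have no common zero on $X$ when $d$ is nef.
\end{proof}

\section{Fourier--Mukai transform}\label{sec:derived}

We recall the complex of \cite{HHL24} for the diagonal, in the cellular form in which it enters the statement of the theorem \cite[\S3]{CH25} (see also \cite[\S4]{BCSY25}).

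\begin{cons}\label{cons:G}
The complex $G_\bullet$ of free $R$-modules has one generator for each cell of $E$. If the cell is represented by $\sigma\subseteq M_\RR$, then its generator $g_\sigma$ has homological index $\dim\sigma$ and degree $(\deg\ceil\sigma,-\deg\floor\sigma)$, and
\begin{equation}\label{eq:G}
\partial g_\sigma=\sum_\tau\varepsilon(\sigma,\tau)\,x^{\ceil\sigma-\ceil\tau}\,y^{\floor\tau-\floor\sigma}\,g_\tau.
\end{equation}
\end{cons}

The twists in the first factor are the classes $\deg\floor{-\gamma}$ for $\gamma\in M_\RR$. By definition they form the \emph{Bondal--Thomsen collection}.

The coefficients in \eqref{eq:G} are invariant under all of $\ZZ^r$. We may therefore represent the cells of $E$ by arbitrary cells of $W$, setting $g_{\sigma+a}=g_\sigma$ for $a\in\ZZ^r$. The degree of $g_\sigma$, written in invariant form, is
\begin{equation}\label{eq:degree}
\big(\deg(\ceil\gamma-\gamma),\ \deg(\gamma-\floor\gamma)\big)\qquad\text{for }\gamma\in\sigma.
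\end{equation}
Call a cell of $W$ \emph{basic} if it lies in $[0,1)^r$. The orbit of $\sigma$ contains exactly one basic cell, its fractional part $\{\sigma\}=\sigma-\floor\sigma$. Thus the $g_\sigma$ with $\sigma$ basic are a basis of $G_\bullet$.

\begin{cons}\label{cons:phi}
For a finitely generated graded $S$-module $Q$ let
\[\Phi(Q)=\Gamma_*\,p_*\big(\tilde G_\bullet\otimes q^*\tilde Q\big),\]
where the functors are applied term by term.
\end{cons}

The Fourier--Mukai transform of $\tilde Q$ is $Rp_*(\tilde G_\bullet\otimes q^*\tilde Q)$; the other two functors need not be derived, since $q$ is flat and $\tilde G_\bullet$ is locally free. If the terms of $\tilde G_\bullet\otimes q^*\tilde Q$ have no higher direct images then $p_*$ computes $Rp_*$, and $\Phi(Q)$ is the complex of modules associated to the transform, as in \cite[Construction~3.1]{CH25}. The next lemma will supply this hypothesis.

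\begin{lem}\label{lem:vanishing}
If $d$ is nef and $\gamma\in W\cap[0,1)^r$ then $H^j(X,\oh(d-\deg\gamma))=0$ for $j>0$.
\end{lem}

\begin{proof}
By \ref{it:sections} the \v Cech complex of $\oh(e)$ on the toric charts is a direct sum of complexes $C_a$, one for each Laurent monomial $x^a$ of degree $e$, and $C_a$ depends only on which coordinates of $a$ are negative.

Move $\gamma$ within its cell to make it rational, and let $a\in\ZZ^r$ have degree $d-\deg\gamma$. Since $\gamma\in[0,1)^r$, the vectors $a$ and $a+\gamma$ are negative in the same coordinates. Choose $h\in\NN^r$ of ample degree. For $m$ large and divisible $c=m(a+\gamma)+h$ is integral and is still negative in exactly these coordinates, and its degree $md+\deg h$ is ample. Hence $C_a\cong C_{\ell c}$ for all $\ell\geq1$, and $C_{\ell c}$ has no higher cohomology for $\ell\gg0$ by \ref{it:serre}.
\end{proof}

\section{Examples}\label{sec:example}

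This section is not used in the proofs. For $X=\PP^1$ the polytopes $D_d$ are the segments in Figure~\ref{fig:P1}, and $F^d_\bullet$ is the Hilbert--Burch resolution of $\langle x_1,x_2\rangle^d$. Every cell is a translate of the origin or of the open edge $\sigma$ from $(1,0)$ to $(0,1)$. Writing $y_1$ and $y_2$ for the two unit translations, we find the equation of the diagonal:
\[\partial f_\sigma=x_1f_{(0,1)}-x_2f_{(1,0)}=(x_1y_2-x_2y_1)f_{(0,0)}.\]

\begin{figure}[ht]
\begin{tikzpicture}
\fill[blue!15] (0,0) rectangle (1,1);
\draw[dashed,gray] (1,0)--(1,1)--(0,1);
\draw[gray,->] (0,0)--(3.6,0);
\draw[gray,->] (0,0)--(0,3.6);
\foreach \n in {2,3}{\draw[thick] (\n,0)--(0,\n);}
\draw[line width=2pt,blue] (1,0)--(0,1);
\foreach \s/\t in {1/0,0/1,2/0,1/1,0/2,3/0,2/1,1/2,0/3}{\fill (\s,\t) circle (2pt);}
\fill[blue] (0,0) circle (3pt);
\foreach \n in {0,1,2,3}{\node[below] at (\n,-.05) {$D_{\n}$};}
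\end{tikzpicture}
\caption{the polytopes for $\PP^1$, with the two basic cells in blue}
\label{fig:P1}
\end{figure}

Next take the Hirzebruch surface of \cite[\S4]{CH25}, where $\deg\gamma=(\gamma_1-2\gamma_2+\gamma_3,\ \gamma_2+\gamma_4)$ and the nef cone is the positive quadrant. Solving $\deg\gamma=e$ in $[0,1)^4$ gives ten basic cells.
\[
\begin{array}{r|ccccc}
e & (0,0) & (1,0) & (-1,1) & (0,1) & (1,1)\\\hline
\text{basic vertices} & 1&0&1&0&0\\
\text{basic edges} & 0&1&2&2&0\\
\text{basic polygons} & 0&0&1&1&1\\\hline
\dim S_{(1,1)-e} & 6&4&3&2&1
\end{array}
\]
The row sums $2,5,3$ are the ranks of $G_\bullet$. A basic cell of degree $e$ has one translate in $D_{(1,1)}$ for each monomial of degree $(1,1)-e$, so weighting by the last row gives the ranks $9,14,6$ of $F^{(1,1)}_\bullet$. The three nonintegral vertices of $D_{(1,1)}$ are translates of the basic vertex $(0,\frac12,0,\frac12)$, whose degree $(-1,1)$ is not nef.

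\section{Description of transform by translation}\label{sec:main}

Let $F_\bullet=\bigoplus_{d\in\Pic X}F^d_\bullet(d)$, graded by $\Pic X\times\Pic X$ with the summand $F^d_\bullet(d)$ in second degree $d$. Over $S$ it has one generator $f_\sigma$ for each cell of $W$ in the orthant $\RR^r_{\geq0}$.

\begin{thm}\label{thm:sum}
The rule $y^af_\sigma=f_{\sigma+a}$ for $a\in\NN^r$ makes $F_\bullet$ a complex of free $R$-modules. Sending $f_\sigma$ to $g_\sigma$ for each basic cell $\sigma$ gives a graded isomorphism $F_\bullet\cong G_\bullet$.
\end{thm}

\begin{proof}
Translation by $a\in\NN^r$ maps the orthant into itself and does not change the coefficients in \eqref{eq:F}, so $F_\bullet$ is a complex of $R$-modules. Each cell in the orthant is uniquely the sum of a basic cell and a vector in $\NN^r$, namely $\tau=\{\tau\}+\floor\tau$. Hence $F_\bullet$ is free over $R$ on the basic cells, with $f_\tau=y^{\floor\tau}f_{\{\tau\}}$. For basic $\sigma$ the formula \eqref{eq:F} now reads
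\[\partial f_\sigma=\sum_\tau\varepsilon(\sigma,\tau)\,x^{\ceil\sigma-\ceil\tau}\,y^{\floor\tau}f_{\{\tau\}},\]
which is \eqref{eq:G} because $\floor\sigma=0$. For $\tau\subseteq D_d$ both $f_\tau$ and its image $y^{\floor\tau}g_\tau$ have degree $(\deg\ceil\tau-d,\ d)$, by \eqref{eq:degree}.
\end{proof}

\begin{thm}\label{thm:FM}
Let $d$ be nef. The terms of $\tilde G_\bullet\otimes q^*\oh(d)$ have no higher direct images under $p$, and the Fourier--Mukai transform $\Phi(S(d))$ is isomorphic to $F^d_\bullet(d)$ as a complex of graded $S$-modules. Its twists lie in the Bondal--Thomsen collection.
\end{thm}

\begin{proof}
By \eqref{eq:degree} the summand of $\tilde G_\bullet\otimes q^*\oh(d)$ for the basic cell containing $\gamma$ has the form $p^*\oh(e)\otimes q^*\oh(d-\deg\gamma)$, where $e$ is in the Bondal--Thomsen collection. By \ref{it:push} and Lemma~\ref{lem:vanishing} its direct image is a sum of copies of $\oh(e)$ and its higher direct images vanish. Since $G_\bullet$ is free, the projection formula and \ref{it:sections} give
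\[\Phi(S(d))=\bigoplus_{d'\in\Pic X}H^0\big(X\times X,\tilde G_\bullet(d',d)\big)=(G_\bullet)_{(*,d)},\]
and this is $F^d_\bullet(d)$ by Theorem~\ref{thm:sum}.
\end{proof}

Together with Theorem~\ref{thm:res} this completes the proof of Cranton Heller's theorem.

\section{Homology of the diagonal complex and its transforms}\label{sec:homology}

We end with two consequences of Theorem~\ref{thm:sum}. Let $\Delta\subseteq X\times X$ be the diagonal. Then $\Gamma_*\oh_\Delta=\bigoplus_dS(d)$, where $y_i$ maps the summand for $d$ to the summand for $d+\deg x_i$ by multiplication with $x_i$. Inside it let $T=\bigoplus_d\trunc_d(S)(d)$.

\begin{cor}\label{cor:diagonal}
The complex $G_\bullet$ is an $R$-free resolution of $T$, and $\tilde G_\bullet$ resolves $\oh_\Delta$.
\end{cor}

\begin{proof}
Since $\ceil{v+a}=\ceil v+a$, the maps $f_v\mapsto x^{\ceil v}$ add up to an $R$-linear map $F_0\to\Gamma_*\oh_\Delta$. By Theorems~\ref{thm:res} and~\ref{thm:sum} its image $T$ is resolved by $G_\bullet$. Thus $\tilde G_\bullet$ resolves the subsheaf $\tilde T\subseteq\oh_\Delta$. This subsheaf contains the section $1\in\trunc_0(S)$, which generates $\oh_\Delta$.
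\end{proof}

In \cite[Definition~6.1]{CH25} a module is truncated at a sufficiently positive degree by truncating a free presentation. The module $T$ gives a definition in every degree, as anticipated in \cite[Remark~6.4]{CH25}.

\begin{defn}\label{def:trunc-Q}
Regard a graded $S$-module $Q$ as a module over $k[y]=k[y_1,\ldots,y_r]$, graded by the second copy of $\Pic X$. For $d\in\Pic X$ set
\[\trunc_d(Q)=\big(T\otimes_{k[y]}Q\big)_{(*,d)}(-d).\]
\end{defn}

This is a right exact functor. It sends $S(-e)$ to the submodule $\trunc_{d-e}(S)(-e)$ and a map of free modules to its restriction, so it agrees with the earlier definition wherever that applies. The description of homology in \cite[Corollary~6.5]{CH25} now amounts to computing $\Tor$ in two ways.

\begin{cor}\label{cor:homology}
Let $K_\bullet$ be a finite free resolution of $Q$, and suppose that $d-e$ is nef for each summand $S(-e)$ of $K_\bullet$. Then $\Phi(Q(d))$ computes the Fourier--Mukai transform of $Q(d)$, and
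\[H_j\big(\Phi(Q(d))\big)\cong\Tor_j^{k[y]}(T,Q)_{(*,d)}\cong H_j\big(\trunc_d(K_\bullet)\big)(d).\]
\end{cor}

\begin{proof}
Let $d'=d-\deg\gamma$ with $\gamma$ in a basic cell. By Lemma~\ref{lem:vanishing} the terms of the finite resolution $\tilde K_\bullet(d')$ have no higher cohomology. Hence $\tilde Q(d')$ has none, and the natural map $Q_{d'}\to H^0(X,\tilde Q(d'))$ is an isomorphism. By \ref{it:push} the higher direct images vanish and $\Phi(Q(d))=(G_\bullet\otimes_{k[y]}Q)_{(*,d)}$. The two isomorphisms follow because $G_\bullet$ and $K_\bullet$ are free resolutions of $T$ and $Q$ over $k[y]$.
\end{proof}

\end{document}
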